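# $K_4$-percolation is almost local

Claude

*Autonomous unpublished manuscript*

## Abstract

In $K_4$-percolation one repeatedly adds to a graph the missing edge of a copy of $K_4$ minus an edge. The Erdős–Rényi graph $G(n,p)$ is known to become complete in this way at $p_c\sim(3n\log n)^{-1/2}$. We determine the critical window, answering a question of Kolesnik. We prove that
$$\frac1{np_c^2}=3\log n-\alpha(\log n)^{1/3}+\frac83\log\log n+O(1)$$
for an explicit $\alpha\approx16.06$, that the window has width of order one on this scale, and that the percolation probability has a Gumbel profile inside it.

The proof rests on locality, a viewpoint introduced by Hartarsky and Teixeira for bootstrap percolation on the square lattice. We show that percolation is triggered by a subgraph of bounded size, which then grows one vertex at a time. This subgraph cannot always be taken to be a single edge: that restriction shifts the threshold by a quantity of the order of the width of the window.

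## 1 Introduction

### 1.1 Background

Fix a graph $H$. In *$H$-percolation*, introduced by Bollobás [Bol] under the name of weak saturation, one starts from a graph and adds, for as long as possible, edges that complete a new copy of $H$. The graph *percolates* if it becomes complete. Balogh, Bollobás and Morris [BBM] initiated the study of this process on $G=G(n,p)$. For $H=K_r$ with $r\ge5$, the sharp threshold was recently found by Bartha, Kolesnik, Kronenberg and Peled [BKKP]. See [KMN+] for general $H$ and [FMS] for further background.

For $H=K_3$, percolation is connectivity, and the critical window has been understood since Erdős and Rényi [ER]. This paper concerns the next case, $H=K_4$. Let $p_c=p_c(n)$ be the value of $p$ at which $G$ percolates with probability $1/2$. It was determined up to a constant factor in [BBM].

The simplest way to percolate is local. For a vertex set $S$, let its *closure* $[S]$ be obtained by repeatedly adding vertices with at least two neighbours in the current set. Call $S$ *contagious* if $[S]$ is the whole vertex set, and call it a *cluster* if $|S|\ge2$ and $G[S]$ percolates. The closure of a cluster is a cluster. In particular, $G$ percolates if it has a contagious edge, called a *seed*. Let $p_s\ge p_c$ be the value of $p$ at which a seed exists with probability $1/2$.

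Angel and Kolesnik [AK18] proved that $p_s\sim(3n\log n)^{-1/2}$. The matching lower bound on $p_c$ is harder, because clusters of any sizes can merge. Kolesnik [Kol] obtained it by enumerating percolating graphs and applying the large deviation estimates of [AK21]:
$$p_c\sim\frac1{\sqrt{3n\log n}}.\tag{1.1}$$
He then asked [Kol, Section 1.2] for a description of the critical window comparable to the one for connectivity. To our knowledge, (1.1) has remained the best estimate.

Mergers cause the same difficulty in bootstrap percolation on $\mathbb Z^2$, where they were long handled by Holroyd's hierarchies [Hol]. Hartarsky and Teixeira [HT] took another route. They compared the model directly with its local version, by showing that absorbing a smaller droplet is less likely than covering the same ground by local growth. Precise asymptotics then reduce to the study of a Markov chain. We carry this strategy over to $K_4$-percolation.

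### 1.2 Results

#### 1.2.1 Locality

**Theorem 1.1** (Locality).

1. *For every $\delta>0$ there is $q$ such that, for all large $n$ and all $p$, the probability that $G$ percolates but has no contagious cluster with at most $q$ vertices is at most $\delta$.*
2. *There are absolute constants $0<c<C$ such that, for all large $n$,*
$$c\le\frac1{np_c^2}-\frac1{np_s^2}\le C.$$

The comparison in [HT] loses a quasi-polynomial factor in the nucleation probability. To see the window we can afford only a constant factor. We achieve this through an inequality (Lemma 3.1) that bounds the benefit of receiving $m$ extra vertices at any stage of the growth. The lower bound in part 2 shows that a constant factor is really lost.

#### 1.2.2 The critical window

Let $a_1\approx-2.338$ be the largest zero of the Airy function $\operatorname{Ai}$, and let $\alpha=6(3/2)^{1/3}|a_1|\approx16.06$.

**Theorem 1.2** (Critical window). *We have*
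$$\frac1{np_c^2}=3\log n-\alpha(\log n)^{1/3}+\frac83\log\log n+O(1).$$
*Moreover, if $x\in\mathbb R$ and $\frac1{np^2}=\frac1{np_c^2}-2x+o(1)$, then*
$$\mathbb P\big(G(n,p)\text{ percolates}\big)\to1-2^{-e^x}.$$
*Both statements also hold for the existence of a seed, with $p_s$ in place of $p_c$.*

Thus the window has width of order $p_c/\log n$, and $p_c$ is located to within that width. We do not prove that the $O(1)$ term converges. Convergence in (1.1) is very slow: the second term exceeds a tenth of the first until $\log n$ is about $390$.

Once growth is known to be local, we attach a canonical bounded root to each growing cluster and show that the number of successful roots is asymptotically Poisson.

Several tools come from earlier work. The vertex-by-vertex exploration is standard [JLTV], and subgraphs of minimum degree three are central to [Kol]. Letting the largest cluster swallow the smaller ones appears in the work of Cooley, Kapetanopoulos and Makai on jigsaw percolation [CKM]. Our estimate for the local chain uses Airy sub- and supersolutions in the manner of Elvey Price, Fang and Wallner [EFW].

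### 1.3 Organisation

Section 2 contains deterministic preliminaries, and Section 3 studies the Markov chain describing local growth. Section 4 proves the reduction to local growth. Section 5 establishes the Poisson approximation, and Section 6 deduces the theorems. Section 7 lists open problems.

## 2 Preliminaries

### 2.1 The clique process

Three graphs *form a triangle* if there are three distinct vertices, one in each of their pairwise intersections. The following facts are from [BBM] and [Kol, Sections 2–3].

**Lemma 2.1.**

1. *The union of two percolating graphs with at least two common vertices percolates. So does the union of three percolating graphs forming a triangle.*
2. *The* clique process *starts from the edges of a graph and performs mergers as in part 1 for as long as possible. At each stage its members are edge-disjoint percolating graphs. If the graph percolates, the process ends with the whole graph.*
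3. *A percolating graph on $t$ vertices has at least $2t-3$ edges.*
4. *Deleting a vertex of degree two from a percolating graph leaves a percolating graph.*

A *patch* for a vertex set $S$ is a pair of edge-disjoint percolating subgraphs $F_1,F_2$, its *parts*, which have a common vertex and meet $S$ in exactly one vertex each, these two vertices being distinct. We say that the patch is *attached* at these two vertices. If the parts have $t_1$ and $t_2$ vertices, the *size* of the patch is $m=t_1+t_2-3$. It has at most $m$ *new* vertices, meaning vertices outside $S$.

Adding a patch to a cluster yields a cluster. A patch of size at most two consists of an edge together with an edge or a triangle, so it contains a new vertex with two neighbours in $S$.

**Lemma 2.2** (Absorption). *Let $k\ge2$, and let $\mathcal S$ be a family of vertex sets of a percolating graph such that every edge lies in one of them. Suppose that no $S\in\mathcal S$ has a patch whose parts both have at most $\min(|S|,k)$ vertices. Suppose also that any two members of $\mathcal S$ with more than $k$ vertices are equal or disjoint. Then the whole vertex set belongs to $\mathcal S$.*

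*Proof.* Fix $S\in\mathcal S$. Call a graph *light* if it appears in the clique process and has at most $\min(|S|,k)$ vertices. We make two claims.

(a) A light graph with at least two vertices in $S$ lies in $S$.

(b) If one of the graphs merged at some step lies in $S$, and each of the others is light or lies in $S$, then they all lie in $S$.

Claim (b) follows from (a) applied to the graphs being merged. This is immediate for a merger of two graphs. In a merger of three, the other two graphs meet $S$ at distinct vertices. If either has a second vertex in $S$, then it lies in $S$, and hence so does the remaining one. If not, they form a forbidden patch.

We prove (a) by induction along the process, the case of an edge being trivial. If one of the graphs merged to form $F$ has two vertices in $S$, we conclude by the induction hypothesis and (b). Otherwise two of them contain distinct vertices of $S$ and form a forbidden patch.

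Finally, we show by induction that every graph in the process lies in a member of $\mathcal S$. In a merger, let $S\in\mathcal S$ contain the graph with the most vertices. If another of the merged graphs is not light, it has more than $k$ vertices. It then lies in a member of $\mathcal S$ that meets $S$, and this member must equal $S$. So (b) applies. ∎

### 2.2 Tight graphs

A percolating graph on $t$ vertices is *tight* if it has exactly $2t-3$ edges. A *2-tree* is built from an edge by repeatedly joining a new vertex to both ends of an existing edge, and is tight. In a tight graph,
$$\text{any } s\ge2\text{ vertices span at most }2s-3\text{ edges}.\tag{2.1}$$
Otherwise, replacing these edges by a 2-tree on the same $s$ vertices would contradict Lemma 2.1(3).

Two edges are *triangle-connected* if they are joined by a sequence of edges in which consecutive ones lie in a common triangle.

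**Lemma 2.3.** *Let $H$ be built from a tight graph on $R$ by adding vertices one at a time, each joined to two earlier vertices, called its parents. Order the vertices accordingly, with $R$ first. Let $B$ be a set of at least two vertices spanning $2|B|-3$ edges. Set $g(B)=B\cap R$ if $|B\cap R|\ge2$, and otherwise let $g(B)$ consist of the first two vertices of $B$.*

1. *The set $g(B)$ spans $2|g(B)|-3$ edges, and every vertex of $B\setminus g(B)$ has both parents in $B$.*
2. *If $R$ is an edge and $H$ can also be built in this way from an edge $e$, then $e$ is triangle-connected to $R$.*

*Proof.* Count the edges of $B$ by their later endpoints. By (2.1), the set $g(B)$ accounts for at most $2|g(B)|-3$ of them, and every other vertex for at most two. Equality must hold throughout, which proves part 1.

For part 2, let $e=B_0\subset B_1\subset\cdots$ be the stages of the second construction. Each $g(B_i)$ is an edge, formed by the first two vertices $a,a'$ of $B_i$. If $g(B_{i+1})\ne g(B_i)$, the added vertex $w$ precedes $a'$. Then $a'$ is the third vertex of $B_{i+1}$, so its parents are $a$ and $w$. Hence $g(B_i)$ and $g(B_{i+1})$ lie in a common triangle. The sequence $g(B_i)$ starts at $e$ and ends at $R$. ∎

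### 2.3 Constants and asymptotic notation

We set
$$\varepsilon=np^2,\qquad K=\lfloor1/\varepsilon\rfloor,\qquad L=\lfloor12\log n\rfloor,\qquad\mu=2^{-1/3}|a_1|,$$
and define $y$ by
$$1/\varepsilon=3\log n-\alpha(\log n)^{1/3}+\tfrac83\log\log n-2y.\tag{2.2}$$
From Section 4 on, $y$ lies in a fixed bounded interval, $n$ is large, and $o(1)$ terms are uniform in $y$. In particular, $\varepsilon L\to4$ and $p=n^{-1/2+o(1)}$. Constants $c,C>0$ may change from line to line, and are absolute unless a parameter is indicated. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

We use the Harris inequality [Har], and the BK inequality [BK], which bounds the probability that two increasing events occur on disjoint sets of edges by the product of their probabilities.

## 3 The local Markov chain

Let $X_i$, $i\ge1$, be independent Poisson variables with means $\varepsilon i$, and consider the chain $Q_i=Q_{i-1}-1+X_i$. For $j\ge0$, $Q\ge1$ and $N\le\infty$, put
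$$h_N(j,Q)=\mathbb P(Q_i\ge1\text{ for all }j\le i\le N\mid Q_j=Q),\qquad\Pi=\Pi(\varepsilon)=h_K(0,1).$$
Thus $h_N(j,Q)=1$ for $j\ge N$, and $h_N$ is non-decreasing in $Q$.

### 3.1 The benefit of extra vertices

**Lemma 3.1.** *For all $N$, $j\ge0$, $Q\ge1$ and $m\ge0$,*
$$\frac{h_N(j,Q+m)}{Q+m}\le\frac{h_N(j,Q)}{Q}\prod_{r=1}^m\frac1{\min(1,\varepsilon(j+r))}.$$

*Proof.* We may assume $N<\infty$ and $m\ge1$. The case $j\ge N$ is trivial, and we use backward induction on $j$.

Let $\lambda=\varepsilon(j+1)$, $X=X_{j+1}$ and $u(Q)=h_N(j+1,Q)/Q$, with $u(0)=0$. Write $U(Q)=\mathbb E\,u(Q+X)$. Since $\mathbb E[Xf(X)]=\lambda\,\mathbb E f(X+1)$,
$$\frac{h_N(j,Q)}Q=\Big(1-\frac1Q\Big)U(Q-1)+\frac\lambda QU(Q).\tag{3.1}$$
Let $D$ be the product in the statement. The induction hypothesis gives
$$U(Q+m)\le DU(Q),\qquad U(Q+m-1)\le D\lambda U(Q),\qquad U(Q+m-1)\le DU(Q-1),$$
the last one for $Q\ge2$. Write (3.1) at $Q+m$ and split its first coefficient as $(1-\frac1Q)+(\frac1Q-\frac1{Q+m})$. Apply the third inequality to the first piece, the second to the second piece, and the first to the remaining term. The result is $D$ times the right-hand side of (3.1). ∎

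### 3.2 Survival probability

**Proposition 3.2.** *Fix $j\ge0$ and $Q\ge1$. As $\varepsilon\to0$, uniformly in $N\ge K$,*
$$h_N(j,Q)\asymp\varepsilon^{1-j-Q}\cdot\varepsilon^{-11/6}\exp\Big(-\frac1{2\varepsilon}-\frac{3\mu}{\varepsilon^{1/3}}\Big),$$
*with constants depending on $j$ and $Q$.*

Since $n^2p=n^{3/2}\varepsilon^{1/2}$ and $\alpha=6\cdot3^{1/3}\mu$, it follows from (2.2) that
$$n^2p\,\Pi\asymp e^y.\tag{3.2}$$

*Proof.* **Tilting.** Under $\tilde{\mathbb P}$, let the chain start from $Q_j=Q$ and have increments distributed as $\xi-1$, with $\xi$ Poisson of mean one. Put $\sigma_i^3=\log(1+1/i)$ and
$$M_k=\mathbf 1\{Q_j,\dots,Q_k\ge1\}\prod_{i=j+1}^{k-1}e^{-\sigma_i^3Q_i}.$$
We have $\mathbb P(X_i=x)=\mathbb P(\xi=x)e^{1-\varepsilon i}(\varepsilon i)^x$, so summation by parts gives
$$h_N(j,Q)=D\,\tilde{\mathbb E}\big[M_K(\varepsilon K)^{Q_K}h_N(K,Q_K)\big],\tag{3.3}$$
where, by Stirling's formula,
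$$D=(\varepsilon(j+1))^{-Q}\prod_{i=j+1}^K\varepsilon i\,e^{1-\varepsilon i}\asymp\varepsilon^{1-j-Q}\varepsilon^{-3/2}e^{-1/(2\varepsilon)}.$$
It remains to show that the expectation in (3.3) is of order $\Lambda_K$, where $\Lambda_k=k^{1/3}e^{-3\mu k^{1/3}}$.

**Test functions.** For $x=\sigma_iz$ with $z\ge1$ an integer, define
$$T_if(x)=e^{-\sigma_i^2x}\,\mathbb E f\big(\sigma_{i+1}(z-1+\xi)\big).$$
If $f(0)=0$ and $i>j$, then $\tilde{\mathbb E}[M_{i+1}f(\sigma_{i+1}Q_{i+1})]=\tilde{\mathbb E}[M_i\,T_if(\sigma_iQ_i)]$.

Let $\varphi(x)=\operatorname{Ai}(2^{1/3}x+a_1)$. This function is positive on $(0,\infty)$ and satisfies $\varphi(0)=0$, $\varphi'(0)>0$ and $\varphi''=2(x-\mu)\varphi$. All its derivatives decay faster than exponentially. Abbreviating $\sigma=\sigma_i$, set
$$F_i(x)=(1+\mu\sigma x/3)\varphi(x),\qquad\chi(x)=1-e^{-x},\qquad\rho_i=1-\mu\sigma^2+\sigma^3/3.$$
For fixed large $i_0$ we have $\prod_{i=i_0}^{k-1}\rho_i\asymp\Lambda_k$.

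The first three moments of $\xi-1$ are $0,1,1$, and $\sigma_{i+1}/\sigma=1-\sigma^3/3+O(\sigma^6)$. Taylor's formula therefore gives, uniformly in $x$,
$$T_iF_{i+1}=F_i+\sigma^2\big(\tfrac12F_i''-xF_i\big)+\sigma^3\big(\tfrac16\varphi'''-\tfrac13x\varphi'\big)+O(\sigma^4).$$
The two brackets equal $-\mu F_i+\mu\sigma\varphi'/3$ and $(\varphi-\mu\varphi')/3$ respectively. Hence
$$T_iF_{i+1}=\rho_iF_i+O(\sigma^4).\tag{3.4}$$

Similarly, $T_i\chi=e^{-\sigma^2x}(\chi-\sigma^2e^{-x}/2)+O(\sigma^3)$. For large $i$, the difference $T_i\chi-\rho_i\chi$ is thus at most $-c\sigma^2$ when $x$ is below a small constant or above $\mu+1$. In between it is $O(\sigma^2)$, and there $F_i$ is bounded below. So there are $c_1,C_1>0$ such that, for large $i$,
$$T_i\chi\le\rho_i\chi+\sigma^2(C_1F_i-c_1).\tag{3.5}$$

**Upper bound.** Let $J=K-\lfloor K^{2/3}\rfloor$. For $i\le J$ set
$$\kappa_i=\sigma_i^{3/2}+e^{-c_1(J-i)\sigma_J^2/2},\qquad\psi_i=F_i+\kappa_i\chi.$$
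Then $\kappa_{i+1}-\kappa_i\le c_1\sigma^2\kappa_{i+1}/2$ and $\sigma^4=o(\sigma^2\kappa_{i+1})$. So (3.4) and (3.5) give
$$T_i\psi_{i+1}\le(\rho_i+C_1\sigma^2\kappa_{i+1})\psi_i\qquad(i_0\le i<J).$$
Since $\sum_{i<J}\sigma_i^2\kappa_{i+1}=O(1)$ and $\psi_J\ge\chi$, we obtain $\tilde{\mathbb E}[M_J\chi(\sigma_JQ_J)]=O(\Lambda_J)=O(\Lambda_K)$.

By the hitting time theorem, the tilted walk started at $z$ first hits $0$ at time $k$ with probability $\frac zk\mathbb P(\mathrm{Poisson}(k)=k-z)\le Czk^{-3/2}$. It therefore survives $K-J$ steps with probability at most $C\chi(\sigma_Jz)$. Hence $\tilde{\mathbb E}M_K=O(\Lambda_K)$, which suffices because $\varepsilon K\le1$.

**Lower bound.** Now take $\kappa_i=\sigma_i^{3/2}$ and $\psi_i=F_i-\kappa_i\chi$. By (3.4) and (3.5), for large $i$,
$$T_i\psi_{i+1}\ge\rho_i\psi_i-C_1\sigma^2\kappa_{i+1}F_i+\tfrac12c_1\sigma^2\kappa_{i+1}\ge(\rho_i-C_1\sigma^2\kappa_{i+1})\psi_i.$$
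The same inequality then holds for the positive parts $\psi_i^+$. For large $i_0$ we have $\psi_{i_0}(\sigma_{i_0})>0$, and the walk survives to reach $Q_{i_0}=1$ with positive probability. Thus $\tilde{\mathbb E}[M_K\psi_K^+(\sigma_KQ_K)]$ is at least of order $\Lambda_K$.

The function $\psi_K^+$ is at most $C\chi$. It vanishes beyond $\log K$, so $(\varepsilon K)^{Q_K}\ge c$ on its support. It now suffices to show that $h_\infty(K,z)\ge c\chi(\sigma_Kz)$.

Let $z_*=\lceil AK^{1/3}\rceil$ with $A$ a large constant, and let $r=\lceil K^{2/3}\rceil$. After time $K$ all the means $\varepsilon i$ exceed one. By Kolmogorov's inequality, the chain started at $z_*$ stays above $z_*/2$ for $r$ steps, except with probability $O(A^{-2})$. From then on the means exceed $1+\varepsilon r$, so $e^{-\varepsilon rQ_i}$ is a supermartingale, and the chain dies with probability at most $e^{-A/4}$. Hence $h_\infty(K,z)\ge1/2$ for $z\ge z_*$. For $z<z_*$, Lemma 3.1 gives $h_\infty(K,z)\ge z/(2z_*)$. ∎

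**Corollary 3.3.** *Fix $Q_0\ge1$ and let $K\le L=O(K)$. Conditionally on $Q_1,\dots,Q_K\ge1$, with probability $1-o(1)$,*
$$X_1+\dots+X_L=\tfrac12(\varepsilon L^2+1/\varepsilon)+O(K^{0.7}).$$

*Proof.* By the tilting in (3.3) and Chernoff's bound, surviving with $Q_K>K^{0.7}$ has probability at most $De^{-cK^{0.4}}=o(D\Lambda_K)$. Otherwise the first $K$ terms sum to $1/\varepsilon+O(K^{0.7})$. The sum of the remaining terms is an independent Poisson variable with mean $(\varepsilon L^2-1/\varepsilon)/2+O(1)$. ∎

## 4 Reduction to local growth

### 4.1 Explorations and records

Let $A$ be a set of at least two vertices. The *exploration* from $A$ builds a list $v_0,v_1,\dots$, which initially consists of $A$. Vertices listed at the same time are put in increasing order.

For $j=1,\dots,L$, as long as $v_j$ exists, *step $j$* appends every unlisted vertex adjacent to $v_j$ and to some $v_l$ with $l<j$. The *parents* of such a vertex are $v_j$ and the first such $v_l$. Let $Q_j$ be the number of vertices following $v_j$ in the list after step $j$. Then $Q_0=|A|-1$, and $Q_j=Q_{j-1}-1+x_j$ if step $j$ appends $x_j$ vertices.

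The exploration *stalls* when $Q_j=0$, and its list is then $[A]$. It *survives $N$ steps* if $Q_N\ge1$, which is equivalent to $|[A]|\ge N+2$.

We also allow *insertions*: just before step $j$, provided that $v_j$ exists, further vertices may be appended by some specified rule. The initial set and each insertion come with a *requirement*, which is an increasing event. The requirements and the parent edges will always involve pairwise disjoint sets of pairs of listed vertices, so they are independent.

A *record* is a possible history of an exploration. If its last step is $J$, we say that it *occurs* when

- all its requirements hold,
- all its parent edges are present, and
- no unlisted vertex has two neighbours among $v_0,\dots,v_J$.

The record of an actual exploration always occurs.

The maximum degree of $G$ exceeds $\sqrt n$ with probability at most $ne^{-\sqrt n}$. Off this event, all lists considered below have at most $n^{2/3}$ vertices. We may therefore disregard longer lists, also when computing expectations.

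An unlisted vertex has two neighbours among $v_0,\dots,v_J$ with probability $\binom{J+1}2p^2(1+O(Lp))$. So the third condition has probability
$$(1+o(1))\exp\Big(-\varepsilon\binom{J+1}2\Big)=(1+o(1))\prod_{j=1}^Je^{-\varepsilon j},\tag{4.1}$$
independently of the other two.

There are at most $(nj)^x/x!$ ways to choose $x$ vertices and their parents at step $j$. When we sum over records, this step therefore contributes at most
$$\frac{(nj)^x}{x!}p^{2x}e^{-\varepsilon j}=\mathbb P(X_j=x).\tag{4.2}$$
For lists of at most $\log^2n$ vertices, the product of these bounds is exact up to a factor $1+o(1)$.

An insertion *type* $\theta$ specifies a step $j_\theta$ before which the insertion takes place, a bound $m_\theta$ on the number of vertices appended, and a *weight* $w_\theta$. Whatever the past, the probabilities of the requirement must sum to at most $w_\theta$ over all possible choices of the insertion. Put
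$$\eta_\theta=(m_\theta+1)\,w_\theta\prod_{r=0}^{m_\theta-1}\frac1{\min(1,\varepsilon(j_\theta+r))}.$$

**Lemma 4.1** (Counting records). *Fix $A$ and an initial requirement of probability $P_A$. The expected number of occurring records from $A$ that survive $K$ steps and have insertions of types exactly $\theta_1,\dots,\theta_k$ is at most*
$$(1+o(1))\,P_A\,h_K(0,|A|-1)\,\eta_{\theta_1}\cdots\eta_{\theta_k}.$$

*Proof.* By (4.1) and (4.2), we need to bound the survival probability of the chain of Section 3 with additional weighted jumps. Suppose that the chain is at $Q\ge1$ just before its last jump, which has type $\theta$. By Lemma 3.1, this jump and all later steps contribute at most
$$w_\theta h_K(j_\theta-1,Q+m_\theta)\le\eta_\theta h_K(j_\theta-1,Q).$$
This removes the last insertion at the price of a factor $\eta_\theta$, and we iterate. ∎

### 4.2 A priori bounds on patches

Define $c_t$ by $\mathbb P(G(t,p)\text{ percolates})=t!\,c_t\,p^{2t-3}$. By Lemma 2.1(3),
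$$c_t\le\frac1{t!}\binom{\binom t2}{2t-3}\le C\Big(\frac{e^3t}{16}\Big)^t.\tag{4.3}$$

Consider patches attached at two given vertices, with parts of $t_1,t_2\le K+1$ vertices, and let $m=t_1+t_2-3$. If the parts share exactly one vertex, their vertex sets can be chosen in at most $n^m(t_1-1)/((t_1-1)!(t_2-2)!)$ ways. Each further shared vertex multiplies this bound by at most $t_1t_2/n$. By the BK inequality, the total weight of these patches is at most
$$2t_1^2t_2^2\,c_{t_1}c_{t_2}\,\varepsilon^m.\tag{4.4}$$

The *extended exploration* from an edge makes the following insertions before step $j$.

- **(A)** It inserts a maximal family of patches of size three for the current list, attached at $v_j$ and an earlier vertex, with pairwise disjoint sets of new vertices.
- **(B)** If the list is still $\{v_0,\dots,v_j\}$ and step $j$ would append nothing, it inserts one patch whose parts have at most $\min(j,K)+1$ vertices, if there is one.

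The list is always a cluster. If the exploration stalls with list $S$, then $S=[S]$, and $S$ has no patch whose parts both have at most $\min(|S|,K+1)$ vertices.

A patch inserted in (B) has size at least four. Indeed, a patch of size at most two contains a new vertex with two neighbours in the list, and a patch of size three would contradict maximality in (A) at the later of its two attachment vertices. Treating size three separately is what makes the bounds below summable in $j$.

An insertion (A) of $k\ge1$ patches has $m_\theta=3k$ and weight $(Cj\varepsilon^3)^k/k!$, by (4.4). Since $\min(1,\varepsilon j)\ge c\varepsilon j$ for $j\le L$,
$$\eta_\theta\le(3k+1)\frac{(C/j^2)^k}{k!}.\tag{4.5}$$

An insertion (B) has weight $(j+1)^2$ times (4.4). Let $\ell_r=\min(j+r,1/\varepsilon)$ and $s_i=\max(t_i-5,0)$. Then $s_1+s_2\le m-4$, and $\ell_r$ is non-decreasing, so
$$\prod_{r<m}\ell_r\ge(cj)^4\prod_{r<s_1}\ell_r\prod_{r<s_2}\ell_r.$$
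Using $j\ge t_i-1$ and $m+1\le t_1t_2$, we get
$$\eta_\theta\le\frac C{j^2}\gamma_{t_1}\gamma_{t_2},\qquad\text{where }\gamma_t=\frac{t^3c_t}{\prod_{r=0}^{t-6}\min(t-1+r,1/\varepsilon)}.\tag{4.6}$$

**Lemma 4.2.** *For $2\le t\le K+1$ we have $\gamma_t\le Ce^{-t^{1/3}}$.*

*Proof.* Bounded $t$ is covered by (4.3). For $6\le t\le K/2+3$, the denominator of $\gamma_t$ equals $(2t-7)!/(t-2)!\ge t^{-C}(4t/e)^t$. So (4.3) gives $\gamma_t\le t^C(e^4/64)^t$, which suffices because $e^4<64$.

For larger $t$ we improve (4.3) by changing the number of vertices. Let $G'=G(n',p)$ with $n'=\lfloor1/((t-2)p^2)\rfloor\in[n,3n]$. Everything above applies to $G'$, with the same $L$ and with $\varepsilon'=n'p^2$ and $K'=t-2$ in place of $\varepsilon$ and $K$.

Let $T=[T]$ be a cluster of $G'$ with $t$ vertices. Run the extended explorations inside $G'[T]$. They all stall, and by Lemma 2.2 with $k=t-1$ one of them lists all of $T$. Its record survives $K'$ steps, and it occurs in $G'$ because $T=[T]$.

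A part with $t_i$ vertices inserted in (B) meets a list of at least $t_i$ vertices in just one vertex. Hence $t_i\le(t+1)/2\le K'/2+3$, which is the range already treated. By (4.5) and (4.6), the product of $1+\eta_\theta$ over the types that can be used is bounded. Comparing the expected number of sets $T$ with the bound of Lemma 4.1, we get
$$\binom{n'}t\,t!\,c_t\,p^{2t-3}\,e^{-\varepsilon'\binom t2}\le C(n')^2p\,\Pi(\varepsilon').$$
By Proposition 3.2 and $3\mu>5$, this yields $c_t\le Ct^te^{-5t^{1/3}}$. The denominator of $\gamma_t$ is at least $(t-1)^{t-5}$, and the lemma follows. ∎

### 4.3 Reduction

The next proposition is our counterpart of the reduction in [HT].

**Proposition 4.3** (Critical growth is local). *For every $\delta>0$ there is $q_1$ such that the following holds with probability at least $1-\delta e^y-o(1)$. Whenever an extended exploration survives $K$ steps, its list $S$ satisfies $T\subset S\subset[T]$ for some cluster $T$ with at most $q_1$ vertices.*

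*Proof.* Call a type *big* if $\max(j_\theta,m_\theta)>M$. By (4.5), (4.6) and Lemma 4.2, the sum $\sum_\theta\eta_\theta$ is bounded. Moreover, its restriction to big types tends to zero as $M\to\infty$, uniformly in $n$.

A record uses each type at most once. By Lemma 4.1 and (3.2), the expected number of records that survive $K$ steps and use a big type is at most
$$n^2p\,\Pi\sum_{\theta\text{ big}}\eta_\theta\prod_{\theta'}(1+\eta_{\theta'})\le\delta e^y$$
for $M$ large.

If no big type is used, let $T$ consist of $v_0,\dots,v_M$ and all inserted vertices. It has at most $q_1=M+1+2M^2$ vertices. It is a cluster, because all patches are attached within $\{v_0,\dots,v_M\}$. Every other listed vertex has two earlier neighbours, so $S\subset[T]$. ∎

We also need to know that growth beyond size $L$ does not stop.

**Lemma 4.4.** *With probability $1-o(1)$, every cluster with more than $L$ vertices is contagious.*

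*Proof.* We bound the expected number of clusters $S=[S]$ with $L<s=|S|<n$. For $s\le\log^3n$, (4.3) and the computation in (4.1) give at most
$$Cp^{-3}\Big(\frac{e^3\varepsilon s}{16}e^{-\varepsilon(s-1)/2}\Big)^s\le Cp^{-3}\,0.7^s.$$
Here we used $\varepsilon s\ge4-o(1)$ and $e/4<0.7$. The sum over $s>L$ is $o(1)$.

For larger $s$, a vertex has at most one neighbour in a given $s$-set with probability at most $\exp(-c\min(s^2p^2,sp))$. A union bound over all sets gives $n^{\min(s,n-s)}\exp(-c(n-s)\min(s^2p^2,sp))$, whose sum over $s$ is again $o(1)$. ∎

## 5 Nuclei

### 5.1 Roots

Many bounded clusters can have the same closure, so we now select a canonical one. Fix $q\ge7$.

**Definition 5.1.** A *root* is a set $R$ of at most $q$ vertices such that $G[R]$ is tight and is of one of two kinds:

- a *core*, meaning that it has minimum degree at least three;
- a *maximal 2-tree*, meaning a 2-tree none of whose edges lies in a triangle of $G$ with a vertex outside $R$.

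A root is a *candidate* if $|[R]|\ge K+2$, and a *nucleus* if $|[R]|\ge L+2$. Its *list* is that of the exploration from $R$ without insertions.

Let $\mathcal F$ be a family of graphs on $\{1,\dots,t\}$, with $t$ fixed, each having $2t-3+a$ edges. By Lemmas 4.1 and 3.1, the expected number of their copies in $G$ whose vertex set has closure of size at least $K+2$ is at most
$$(1+o(1))\frac{|\mathcal F|}{t!}\cdot\frac{t-1}{(t-2)!}\cdot p^a\,n^2p\,\Pi.\tag{5.1}$$
In particular, the expected number of candidates is at most $C_qe^y$.

**Lemma 5.2.** *Given $\delta>0$ and $q_1$, for $q$ large enough the following holds with probability at least $1-\delta e^y-o(1)$. Every cluster $T$ with $|T|\le q_1$ and $|[T]|\ge K+2$ satisfies $[T]=[R]$ for some root $R$. If $T$ is an edge, $R$ can be taken to be a maximal 2-tree.*

*Proof.* There are $\binom t2(2t-3)^{t-4}\le C^tt!$ labelled 2-trees on $t$ vertices [BP]. Take $q\ge q_1$ large. By (5.1), with the stated probability, neither of the following has a closure of size at least $K+2$:

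- a 2-tree on $q+1$ vertices;
- a set of $t\le q$ vertices spanning more than $2t-3$ edges.

Then $G[T]$ is tight. Delete vertices of degree two from it, one at a time, until a core or an edge remains. By Lemma 2.1(4) the graph stays tight, and its closure does not change. If an edge remains, extend it to a 2-tree in $G$ that is maximal under inclusion. This 2-tree has the same closure. It therefore has at most $q$ vertices and is induced, so it is a root. ∎

### 5.2 Regular candidates

Let $b=\lfloor\log\log n\rfloor$. A candidate $R$ with list $W$ is *regular* if:

- **(R1)** $G[W]$ is tight and $|W|\le\log^2n$;
- **(R2)** every set of $b$ vertices of $W$ spanning $2b-3$ edges contains $R$;
- **(R3)** if $R$ is a nucleus, then $\big||W|-\frac{51}2\log n\big|\le(\log n)^{3/4}$.

**Lemma 5.3.** *The expected number of irregular candidates is $o(1)$.*

*Proof.* By (4.2) and a Poisson tail bound, lists longer than $\log^2n$ contribute $o(1)$. For shorter lists, an additional edge inside $W$ costs a factor $p\log^4n$. This deals with (R1). Corollary 3.3 deals with (R3), since $(\varepsilon L^2+1/\varepsilon)/2=\frac{51}2\log n+O((\log n)^{1/3})$.

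Now suppose that (R1) holds and that $B$ violates (R2). Fix $M\ge q$, let $A=\{v_0,\dots,v_M\}$, and apply Lemma 2.3 to $G[W]$.

**Case 1** ($g(B)\not\subset A$). Then $g(B)$ consists of some $v_j$ with $j>M$ and one of its parents. The next two vertices of $B$ have their parents in $B$, so they are still unlisted before step $j$. Modify the exploration by inserting them at that moment. The closure is unchanged, so the new exploration still survives $K$ steps.

This insertion has weight at most $6\varepsilon^2$, so $\eta_\theta\le C/j^2$. Summing over $j>M$ in Lemma 4.1, this case contributes at most $C_qe^y/M$.

**Case 2** ($g(B)\subset A$). Choose $u\in R\setminus B$. By Lemma 2.3(1), $B$ lies in the closure of $A\setminus\{u\}$ in $G-u$. Explore from $A\setminus\{u\}$, withholding $u$. This exploration survives $b-2$ steps. Insert $u$ before step $b-1$ and continue. Since $[A]=[R]$, the exploration survives $K$ steps.

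We count all $2M-1$ edges of $G[A]$ in the initial requirement, and give the insertion weight one, so that $\eta_\theta=2/(\varepsilon(b-1))$. By Lemmas 4.1 and 3.1, this case contributes at most
$$C_M\,n^2p\,\varepsilon^{M-1}\cdot h_K(0,M-1)\cdot\frac1{\varepsilon b}\le\frac{C_Me^y}b.$$

Letting $n\to\infty$ and then $M\to\infty$ completes the proof. ∎

From now on, the record $r$ of a regular candidate also specifies the graph $H$ induced on its list $W$. Let $E_r$ be the event that $G[W]=H$ and that $r$ occurs. This is precisely the event that the root of $r$ is a regular candidate with record $r$. Indeed, each non-root vertex of $H$ has exactly two earlier neighbours, so it is appended at its prescribed step. If $J$ is the last step, then (4.1) gives
$$\mathbb P(E_r)=(1+o(1))\,p^{2|W|-3}\exp\Big(-\varepsilon\binom{J+1}2\Big).\tag{5.2}$$

**Lemma 5.4** (Disjointness). *The expected number of pairs of distinct regular candidates with intersecting lists is $o(1)$.*

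*Proof.* Let the roots be $R\ne R'$, with records $r,r'$ and lists $W,W'$. Let $I$ consist of the first $\min(b,|W\cap W'|)$ vertices of $W\cap W'$ in the order of $r'$. Write $k=|I|$, and let $e(I)$ be the number of edges it spans.

We claim that $k=b$ and $e(I)=2b-3$ cannot both hold. If they did, (R2) would give $R,R'\subset I$. By Lemma 2.3(1), $G[I]$ would be built from each of $R$ and $R'$ by adding vertices of degree two. Its largest subgraph of minimum degree at least three would then be $G[R]$ if $R$ is a core, and empty otherwise, and likewise for $R'$. So either both roots are cores and $R=R'$, or both are maximal 2-trees. In the latter case Lemma 2.3(2) shows that they are triangle-connected, and again $R=R'$. This proves the claim.

If $k<b$, let $r''=r'$. If $k=b$, let $\tau$ be the step of $r'$ at which the last vertex of $I$ is appended. Let $r''$ then consist of the first $\tau-1$ steps of $r'$, together with the vertices of $I$ appended at step $\tau$. In both cases the list of $r''$ meets $W$ exactly in $I$. It suffices to count pairs $(r,r'')$, since $R'$ and $G$ determine $r'$.

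We compare this count with the product of the two separate first moments. There are three differences.

- The $e(I)$ common edges are required only once, which gives a factor $p^{-e(I)}$.
- Placing $k$ vertices of $r''$ in $W$ multiplies the number of choices by at most $((\log n)^C/n)^k=n^{-k+o(1)}$.
- A vertex outside both lists must avoid having two neighbours among the vertices processed in the completed steps of either record. These two sets share at most $\binom b2$ pairs. So, computing as in (4.1), the joint probability is at most $(1+o(1))e^{\varepsilon b^2}=1+o(1)$ times the product of the separate ones.

The first moment for $r$ is $O(1)$. If $k<b$, so is the one for $r''$, while (2.1) gives $n^{-k}p^{-e(I)}\le n^{-1+o(1)}$.

If $k=b$, the first moment for $r''$ is $O(Ln^2p)=n^{3/2+o(1)}$. This follows from (4.2), summing over $\tau$ and bounding the incomplete step by $e^{\varepsilon L}$. By the claim, $e(I)\le2b-4$, so $n^{-k}p^{-e(I)}\le n^{-2+o(1)}$.

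In both cases the total is $o(1)$. ∎

### 5.3 Poisson approximation

Let $Z$ be the number of regular nuclei, and let $Z^\circ$ count those that are maximal 2-trees. Write $\lambda=\mathbb EZ$ and $\lambda^\circ=\mathbb EZ^\circ$.

**Lemma 5.5.** *We have $\lambda^\circ\ge ce^y$, $\lambda-\lambda^\circ\ge ce^y$ and $\lambda\le C_qe^y$, where $c$ does not depend on $q$. If $p$ changes so that $1/\varepsilon$ decreases by $2x+o(1)$, then both $\lambda$ and $\lambda^\circ$ are multiplied by $e^x+o(1)$.*

*Proof.* The upper bound was noted after (5.1). For the lower bounds, by Lemma 5.3 it is enough to sum (5.2) over records satisfying (R1). For these, (4.2) is asymptotically exact.

For $\lambda^\circ$, take as root the 2-tree on $v_0,\dots,v_3$ in which $v_2v_3$ is the missing edge. Let steps 1 and 2 append nothing, and let step 3 append one vertex, with parents $v_2$ and $v_3$. This makes the 2-tree maximal. By Proposition 3.2 and (3.2), these records contribute at least
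$$c\,n^4p^5\cdot\varepsilon\cdot h_L(3,1)\ge ce^y.$$

For $\lambda-\lambda^\circ$, take two copies of $K_4$ minus an edge, with missing edges $uw$ and $wu'$, sharing only $w$. Add the edge $uu'$. By Lemma 2.1(1) this is a core, with 7 vertices and 11 edges. It contributes at least $c\,n^7p^{11}h_L(0,6)\ge ce^y$.

Finally, the set of records of regular nuclei does not depend on $p$. Under the stated change, $\varepsilon$ is multiplied by $1+2x\varepsilon+o(\varepsilon)$. By (R3), the logarithm of (5.2) then changes by
$$2x\varepsilon|W|-x\varepsilon^2L^2+o(1)=17x-16x+o(1),$$
uniformly over these records. ∎

**Proposition 5.6.** *We have $\mathbb P(Z=0)=e^{-\lambda}+o(1)$ and $\mathbb P(Z^\circ=0)=e^{-\lambda^\circ}+o(1)$.*

*Proof.* We use the size-biasing identity underlying Chen's method [Che]. The argument is the same for $Z$ and $Z^\circ$.

Fix a record $r$ of a regular nucleus, with list $W$. Let $Z_W$ count the records of regular nuclei that avoid $W$ and occur in $G-W$. Then $Z_W$ is independent of $E_r$, and $\mathbb EZ_W=O(1)$.

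A record counted by $Z_W$ fails to occur in $G$ only if some vertex of $W$ has two neighbours in its list. This has probability at most $p^2\log^6n$. By the Harris inequality the same bound holds given $E_r$, which imposes a decreasing condition on the edges leaving $W$. Conversely, every regular nucleus of $G$ whose list avoids $W$ is counted by $Z_W$.

Unconditionally, the expected number of regular nuclei whose list meets $W$ is at most $(\log n)^C/n$. Hence $\mathbb P(Z\ne Z_W)=o(1)$, uniformly in $r$. Moreover, Lemma 5.4 gives
$$\sum_r\mathbb P\big(E_r\cap\{Z\ne Z_W+1\}\big)=o(1).$$
Therefore, for each fixed $k\ge0$,
$$(k+1)\,\mathbb P(Z=k+1)=\sum_r\mathbb P\big(E_r\cap\{Z=k+1\}\big)=\lambda\,\mathbb P(Z=k)+o(1).$$
Thus $\mathbb P(Z=k)=\mathbb P(Z=0)\lambda^k/k!+o(1)$. Since $\mathbb EZ$ is bounded, summing over $k$ gives the result. ∎

## 6 Proof of the theorems

**Proposition 6.1.** *For every $\delta>0$ there is $q$ such that the following holds with probability at least $1-2\delta e^y-o(1)$. The graph $G$ percolates if and only if $Z\ge1$, and it has a seed if and only if $Z^\circ\ge1$. The two "if" statements hold with probability $1-o(1)$.*

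*Proof.* By Lemma 4.4, with probability $1-o(1)$ every nucleus is contagious. A contagious 2-tree contains a seed. This proves the "if" statements.

For the converse, take $q_1$ from Proposition 4.3 and $q$ from Lemma 5.2, and assume their conclusions. By Lemmas 5.3 and 5.4, we may also assume that all candidates are regular and have pairwise disjoint lists. If there is a seed, Lemma 5.2 gives $Z^\circ\ge1$.

Suppose that $G$ percolates and $Z=0$. The list $S$ of any extended exploration that survives $K$ steps satisfies $[S]=[R]$ for some candidate $R$. Since $R$ is not a nucleus, $|[R]|\le L+1$. So every extended exploration stalls.

Let $\mathcal S$ be the family of their final lists. Each member with more than $K+1$ vertices equals $[R]$ for a candidate $R$, and is therefore the list of that candidate. Any two such members are equal or disjoint. Lemma 2.2 with $k=K+1$ shows that the whole vertex set belongs to $\mathcal S$. This is absurd, since members of $\mathcal S$ have at most $L+1$ vertices. ∎

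Together with Proposition 5.6, this gives
$$-o(1)\le\mathbb P(G\text{ percolates})-(1-e^{-\lambda})\le2\delta e^y+o(1).\tag{6.1}$$
The same bounds hold for the existence of a seed, with $\lambda^\circ$ in place of $\lambda$.

*Proof of Theorem 1.2.* Take $\delta=1$ in (6.1). By Lemma 5.5, both probabilities lie between $1-e^{-ce^y}-o(1)$ and $Ce^y+o(1)$. As they increase with $p$, the values of $y$ at $p_c$ and $p_s$ are bounded. By (2.2), this is the claimed expansion.

Now let $\delta$ be small. At $p=p_c$, (6.1) gives $\lambda=\log2+O(\delta)+o(1)$. If $1/\varepsilon$ is decreased by $2x+o(1)$, Lemma 5.5 gives $\lambda=e^x(\log2+O(\delta))+o(1)$. Apply (6.1) again, and let $n\to\infty$ and then $\delta\to0$. The argument for seeds is identical. ∎

*Proof of Theorem 1.1.* For part 1, choose $y_0$ so large that, for large $n$, percolation has probability at most $\delta$ when $y\le-y_0$, and a seed exists with probability at least $1-\delta$ when $y\ge y_0$. For $|y|\le y_0$, apply Proposition 6.1 with $\delta e^{-y_0}/3$ in place of $\delta$, together with Lemma 4.4.

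The upper bound in part 2 is contained in Theorem 1.2. For the lower bound, take $p=p_c$. By (6.1), $\lambda\le\log2+o(1)$. By Lemma 5.5, $\lambda^\circ\le\log2-c$, with $c>0$ independent of $q$. Choosing $\delta$ small in (6.1) for seeds, we find that a seed exists at $p_c$ with probability at most $1/2-c'$, for an absolute constant $c'>0$. The limiting profile for seeds in Theorem 1.2 now shows that $1/(np_c^2)-1/(np_s^2)$ is bounded away from zero. ∎

## 7 Outlook

### 7.1 The constant term

Our bounds on $\lambda$ are sharp up to a constant factor, which is enough to locate the window. We expect the sum over roots to have a limit after normalisation.

**Question 1.** Do the $O(1)$ terms in Theorem 1.2 converge? If so, what is the limiting probability that $G(n,p_c)$ has a seed?

### 7.2 Other graphs

The reduction in Section 4 uses two features of $K_4$. Clusters merge along boundedly many vertices, and the rate of local growth increases with the size of the cluster. For $K_r$ with $r\ge5$, growth from a seed does not determine the threshold [Kol, BKKP].

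**Question 2.** For which graphs $H$ is $H$-percolation on $G(n,p)$ triggered by a subgraph of bounded size that then grows one vertex at a time?

## References

[AK18] O. Angel and B. Kolesnik, *Sharp thresholds for contagious sets in random graphs*, Ann. Appl. Probab. 28 (2018), 1052–1098.

[AK21] O. Angel and B. Kolesnik, *Large deviations for subcritical bootstrap percolation on the Erdős–Rényi graph*, J. Stat. Phys. 185 (2021), Article 8.

[BBM] J. Balogh, B. Bollobás and R. Morris, *Graph bootstrap percolation*, Random Structures Algorithms 41 (2012), 413–440.

[BK] J. van den Berg and H. Kesten, *Inequalities with applications to percolation and reliability*, J. Appl. Probab. 22 (1985), 556–569.

[BKKP] Z. Bartha, B. Kolesnik, G. Kronenberg and Y. Peled, *Sharp Fuss–Catalan thresholds in graph bootstrap percolation*, arXiv:2510.26724.

[Bol] B. Bollobás, *Weakly $k$-saturated graphs*, Beiträge zur Graphentheorie (Kolloquium, Manebach, 1967), Teubner, 1968, 25–31.

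[BP] L. W. Beineke and R. E. Pippert, *The number of labeled $k$-dimensional trees*, J. Combin. Theory 6 (1969), 200–205.

[Che] L. H. Y. Chen, *Poisson approximation for dependent trials*, Ann. Probab. 3 (1975), 534–545.

[CKM] O. Cooley, T. Kapetanopoulos and T. Makai, *The sharp threshold for jigsaw percolation in random graphs*, arXiv:1809.01907.

[EFW] A. Elvey Price, W. Fang and M. Wallner, *Compacted binary trees admit a stretched exponential*, J. Combin. Theory Ser. A 177 (2021), 105306.

[ER] P. Erdős and A. Rényi, *On random graphs I*, Publ. Math. Debrecen 6 (1959), 290–297.

[FMS] D. Fabian, P. Morris and T. Szabó, *Graph bootstrap percolation – a discovery of slowness*, arXiv:2602.12736.

[Har] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.

[Hol] A. E. Holroyd, *Sharp metastability threshold for two-dimensional bootstrap percolation*, Probab. Theory Related Fields 125 (2003), 195–224.

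[HT] I. Hartarsky and A. Teixeira, *Bootstrap percolation is local*, arXiv:2404.07903.

[JLTV] S. Janson, T. Łuczak, T. Turova and T. Vallier, *Bootstrap percolation on the random graph $G_{n,p}$*, Ann. Appl. Probab. 22 (2012), 1989–2047.

[KMN+] B. Kolesnik, T. Makai, R. Nenadov, X. Pérez-Giménez, P. Prałat and M. Zhukovskii, *The critical activation density in graph bootstrap percolation*, arXiv:2605.15066.

[Kol] B. Kolesnik, *The sharp $K_4$-percolation threshold on the Erdős–Rényi random graph*, Electron. J. Probab. 27 (2022). Section numbers refer to arXiv:1705.08882.
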